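\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rH}{r^{\mathcal{H}}}
\newcommand{\rC}{r^{\mathrm{conv}}}

\title{Ordered Smoothers With a Cube-Root Penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate a vector observed in Gaussian noise of level $\sigma$ by aggregating
ordered smoothers. Chernousova, Golubev and Krymova showed that exponential
weighting attains the risk $r$ of the best smoother up to a term of order
$\sigma^2\log(2+r/\sigma^2)$, and Bellec and Yang reduced this term to $C\sigma^2$
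using $Q$-aggregation. We construct an estimator that competes with the realized
losses of all convex combinations of the smoothers at once. The price of a
combination is the cube root of its dispersion. In particular, the estimator is
within $C\sigma^2$ of the smoother that is best for the given sample, and within
$C\sigma^2(1+r^{\rm conv}/\sigma^2)^{1/3}$ of the risk $r^{\rm conv}$ of the best
combination, which can be as small as $r/2$. No estimator achieves an exponent
smaller than $1/3$. We also prove that for exponential weighting the logarithm is
unavoidable, whatever the prior weights.
\end{abstract}

\section{Introduction and main results}

Suppose that we observe
\begin{equation}\label{model}
Y_i=\mu_i+\sigma\xi_i,\quad i=1,\ldots,n,
\end{equation}
with independent $\mathcal N(0,1)$ errors $\xi_i$ and a known $\sigma>0$. An
estimator $\hat\mu$ of $\mu\in\R^n$ has loss $\|\hat\mu-\mu\|^2$ and risk
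$R(\hat\mu,\mu)=\E_\mu\|\hat\mu-\mu\|^2$, where $\|\cdot\|$ is the Euclidean norm.
Products of vectors and inequalities between vectors are always understood
coordinatewise.

We are given linear estimates $\hat\mu^h=hY$, $h\in\cH$. Their risks and unbiased
risk estimates are
\begin{align*}
R(\hat\mu^h,\mu)&=\|(1-h)\mu\|^2+\sigma^2\|h\|^2,\\
\bar r(Y,\hat\mu^h)&=\|(1-h)Y\|^2+2\sigma^2\sum_{i=1}^nh_i-\sigma^2n .
\end{align*}
The classical problem is to come as close as possible to the oracle risk
\[
\rH(\mu)=\min_{h\in\cH}R(\hat\mu^h,\mu).
\]
Our only assumption on $\cH$ is the following one, which goes back to Kneip \cite{K}.

\begin{definition}\label{def}
A finite nonempty set $\cH\subset[0,1]^n$ is ordered if any $h,g\in\cH$ satisfy
$h\le g$ or $g\le h$.
\end{definition}

After a rotation, this covers every finite family of commuting symmetric matrices
with spectra in $[0,1]$ that is totally ordered in the positive semidefinite sense.
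We shall also use convex combinations of the smoothers. Let $\Lambda$ be the set of
probability vectors $\lambda=(\lambda_h)_{h\in\cH}$, and put
\[
h^\lambda=\sum_{h\in\cH}\lambda_hh,\qquad \hat\mu^\lambda=h^\lambda Y,\qquad
\rC(\mu)=\min_{\lambda\in\Lambda}R(\hat\mu^\lambda,\mu).
\]
Two examples show what these combinations add.

\medskip\noindent
\textbf{Projection estimates.} Let $\cP_n$ consist of the vectors
$(\mathbf 1\{i\le k\})_{i\le n}$, $k=0,\ldots,n$. This family describes spectral
cut-off and least squares in nested models. Its convex hull is the set of all
nonincreasing sequences in $[0,1]^n$. If $\mu_i=\sigma$ for all $i$, then
$\rH(\mu)=n\sigma^2$, whereas $\rC(\mu)=n\sigma^2/2$.

\medskip\noindent
\textbf{Ridge regression and smoothing splines.} In a suitable orthonormal basis
these methods have multipliers $h_i=1/(1+\alpha s_i)$ with fixed $s_i\ge0$, so any
grid of values $\alpha\ge0$ gives an ordered set. Selecting $\alpha$ only rescales
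the filter $s\mapsto 1/(1+s)$. Mixing over $\alpha$ also changes its shape.

\medskip
Kneip \cite{K} proved that the minimizer of $\bar r(Y,\hat\mu^h)$ over an ordered
set has risk at most $\rH(\mu)+C\sigma^2\sqrt{1+\rH(\mu)/\sigma^2}$. A smaller
remainder is obtained by exponential weighting \cite{LB,DS},
\begin{equation}\label{ew}
\bar\mu=\sum_{h\in\cH}w^h\hat\mu^h,\qquad
w^h\propto\pi^h\exp\biggl[-\frac{\bar r(Y,\hat\mu^h)}{2\beta\sigma^2}\biggr],\qquad
\sum_{h\in\cH}w^h=1,
\end{equation}
where $\beta>0$ and the prior weights $\pi^h$ do not depend on the data. The next
theorem, due to Chernousova, Golubev and Krymova, is our starting point. In it $h^+$
denotes the successor of $h$ in $\cH$.

\begin{theorem}[\cite{CGK}]\label{thCGK}
Let $\beta\ge4$, and let $\cH$ be an ordered set of nonincreasing sequences such
that, for some positive constants $K_\circ,K^\circ$,
\begin{equation}\label{cond}
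\|h\|^2-\|g\|^2\ge K_\circ\sum_{i=1}^n(h_i-g_i)\ \text{ for } h\ge g,\qquad
\|h^+\|^2\le K^\circ\|h\|^2 .
\end{equation}
Then there are explicit prior weights for which, for all $\mu\in\R^n$,
\[
R(\bar\mu,\mu)\le \rH(\mu)+2\beta\sigma^2\log\biggl[\frac{\rH(\mu)}{\sigma^2}
+\Psi\biggl(\frac{\rH(\mu)}{\sigma^2}\biggr)\biggr],
\]
where $\Psi$ is nondecreasing and $\Psi(x)=O(x/\log x)$ as $x\to\infty$.
\end{theorem}

Bellec and Yang removed the logarithm by changing the method. Define the empirical
dispersion of $\lambda\in\Lambda$ and its mean, the dispersion, by
\[
\hat V(\lambda)=\sum_{h\in\cH}\lambda_h\|\hat\mu^h-\hat\mu^\lambda\|^2,\qquad
V(\lambda)=\E_\mu\hat V(\lambda).
\]
Both vanish at the vertices of $\Lambda$. The $Q$-aggregate $\hat\mu^Q$
\cite{Ri,DRZ,B} is the combination $\hat\mu^\lambda$ that minimizes
$\bar r(Y,\hat\mu^\lambda)+\hat V(\lambda)/2$.

\begin{theorem}[\cite{BY}]\label{thBY}
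There is an absolute constant $C$ such that, for any ordered $\cH$ and any
$\mu\in\R^n$,
\[
R(\hat\mu^Q,\mu)\le\rH(\mu)+C\sigma^2 .
\]
Moreover, if $h^*$ minimizes the risk over $\cH$ and $z\ge1$, then
$\|\hat\mu^Q-\mu\|^2\le\|\hat\mu^{h^*}-\mu\|^2+C\sigma^2z$ with probability at least
$1-Ce^{-z}$.
\end{theorem}

As far as we know, this is the best available result for general ordered smoothers.
For stronger benchmarks, the bounds we know of grow with $M=\#\cH$ or with $n$.
Bellec \cite{B} attains the smallest realized loss $\min_h\|\hat\mu^h-\mu\|^2$ up to
$C\sigma^2\log M$. The benchmark $\rC(\mu)$ is usually approached by minimizing
$\bar r(Y,\hat\mu^\lambda)$ with no penalty. For monotone multipliers and
$\|\mu\|^2=O(n)$, Beran and D\"umbgen \cite{BD} obtain a remainder of order
$\sqrt n$. For nested projections, Peng, Li and Yang \cite{PLY} obtain
$C\sigma^2\psi+C\sigma\sqrt{\psi\,\rC(\mu)}$ with a factor $\psi\ge\log^2M$. For
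general affine estimates, Peng \cite{P} shows that the minimax remainder has order
$M$ when $M\le\sqrt n$ and, under boundedness assumptions,
$\sqrt{n\log(1+M/\sqrt n)}$ otherwise.

We show that one estimator attains all these benchmarks, with remainders free of $M$
and $n$. It replaces the linear penalty of $Q$-aggregation by a concave one. Let
\begin{equation}\label{crit}
\mathrm{Crit}(\lambda)=\bar r(Y,\hat\mu^\lambda)
+K\sigma^2\biggl[\frac{\hat V(\lambda)}{\sigma^2}\biggr]^{q},
\end{equation}
and let $\tilde\mu=\hat\mu^{\hat\lambda}$, where $\hat\lambda\in\Lambda$ is any
measurable function of $Y$ such that
$\mathrm{Crit}(\hat\lambda)\le\min_\Lambda\mathrm{Crit}+\sigma^2$. The case of main
interest is $q=1/3$. Larger exponents are included because they need no condition
on $K$. Our main result is as follows.

\begin{theorem}\label{thMain}
There is an absolute constant $K_0$ with the following property. Let either $q=1/3$
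and $K\ge K_0$, or $q\in(1/3,1/2]$ and $K>0$. Then for any ordered $\cH$, any
$\mu\in\R^n$ and any $z\ge0$, with probability at least $1-e^{-z}$,
\begin{equation}\label{main}
\|\tilde\mu-\mu\|^2\le\min_{\lambda\in\Lambda}\biggl\{\|\hat\mu^\lambda-\mu\|^2
+C\sigma^2\biggl[\frac{V(\lambda)}{\sigma^2}\biggr]^{q}\biggr\}+C\sigma^2(1+z),
\end{equation}
where $C$ depends only on $K$ and $q$.
\end{theorem}

Taking for $\lambda$ the vertices of $\Lambda$, or the best combination, we get two
risk bounds for the same estimator.

\begin{theorem}\label{thRisk}
Let $q=1/3$ and $K\ge K_0$. For any ordered $\cH$ and any $\mu\in\R^n$,
\begin{align}
R(\tilde\mu,\mu)&\le\E_\mu\min_{h\in\cH}\|\hat\mu^h-\mu\|^2+C\sigma^2
\le\rH(\mu)+C\sigma^2,\label{risk1}\\
R(\tilde\mu,\mu)&\le\rC(\mu)
+C\sigma^2\biggl[1+\frac{\rC(\mu)}{\sigma^2}\biggr]^{1/3},\label{risk2}
\end{align}
where $C$ depends only on $K$.
\end{theorem}

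For $\cH=\cP_n$ we always have $\rC(\mu)\le n\sigma^2$. The next theorem therefore
shows that the cube root in \eqref{risk2}, and hence in \eqref{main}, has the best
possible order.

\begin{theorem}\label{thLow}
Let $\cH=\cP_n$. Every estimator $\mu'$ satisfies
\[
\sup_{\mu\in\R^n}\bigl\{R(\mu',\mu)-\rC(\mu)\bigr\}\ge
2^{-12}\lfloor n^{1/3}\rfloor\sigma^2 .
\]
\end{theorem}

Finally, the logarithm in Theorem \ref{thCGK} belongs to the method \eqref{ew}
itself. Neither a finer analysis nor another prior can gain more than a factor
of two.

\begin{theorem}\label{thEW}
There are ordered sets $\cH_N$ of nonincreasing sequences, satisfying \eqref{cond}
with $K_\circ=1$ and $K^\circ=4$, with the following property. Fix $\beta>0$. For all
large $N$ and any prior weights on $\cH_N$, there is $\mu$ such that
$r^{\cH_N}(\mu)\ge N\sigma^2$ and
\[
R(\bar\mu,\mu)\ge r^{\cH_N}(\mu)+[\beta-o(1)]\,\sigma^2
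\log\frac{r^{\cH_N}(\mu)}{\sigma^2}.
\]
Here $o(1)\to0$ as $N\to\infty$, uniformly in the prior weights.
\end{theorem}

Some comments on these results follow.

\medskip\noindent
\textbf{Remark 1.} Inequality \eqref{risk1} removes both the logarithm and condition
\eqref{cond} from Theorem \ref{thCGK}. Both bounds of Theorem \ref{thRisk} can be
smaller than that of Theorem \ref{thBY} by an unbounded amount. Take $\cH=\cP_n$ and
$\mu_i=\sigma=1$. The $k$-th projection has loss $n+\sum_{i\le k}(\xi_i^2-1)$.
Theorem \ref{thBY} gives $n+C$, inequality \eqref{risk1} gives $n-c\sqrt n+C$ with
$c>0$, and \eqref{risk2} gives $n/2+Cn^{1/3}$. The factor $1/2$ is extremal:
Lemma \ref{leV} shows that $\rH\le2\rC$ for every ordered set. For nested projections
this comparison is known; see \cite[Proposition 2]{CY}.

\medskip\noindent
\textbf{Remark 2.} The $Q$-aggregate does not satisfy \eqref{risk2}. Let $\cH$
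consist of $(0,\ldots,0)$ and $(1,\ldots,1)$, and let $\mu_i=2\sigma$. The
$Q$-criterion of $pY$, $p\in[0,1]$, is convex in $p$ and has derivative
$2n\sigma^2-\|Y\|^2/2$ at $p=1$. Since $\|Y\|^2/n\to5\sigma^2$, we have
$\hat\mu^Q=Y$ with probability tending to one. Its risk is thus at least
$[1-o(1)]n\sigma^2$, while $\rC(\mu)=4n\sigma^2/5$.

\medskip\noindent
\textbf{Remark 3.} Every family considered in \cite{CGK} lies in the convex hull of
$\cP_n$. By \eqref{risk2}, the single estimator $\tilde\mu$ built from $\cP_n$ has
risk at most $\rH(\mu)+C\sigma^2[1+\rH(\mu)/\sigma^2]^{1/3}$ for all these families
simultaneously. This remainder has smaller order than Kneip's, although the
estimator does not use $\cH$.

\medskip\noindent
\textbf{Remark 4.} The criterion \eqref{crit} need not be convex, but $\hat\lambda$
can be found by convex programming. For $k=1,2,\ldots$ define $\varepsilon_k>0$ by
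$\max_{v\ge0}(Kv^q-\varepsilon_kv)=k$. Rounding up the intercept of a tangent to
$Kv^q$ shows that
\[
Kv^q\le\min_{k\ge1}(\varepsilon_kv+k)\le Kv^q+1,\qquad v\ge0.
\]
As $\hat V\le\|Y\|^2$, it suffices to minimize
\[
\bar r(Y,\hat\mu^\lambda)+\varepsilon_k\hat V(\lambda)+k\sigma^2
=(1-\varepsilon_k)\bar r(Y,\hat\mu^\lambda)
+\varepsilon_k\sum_{h\in\cH}\lambda_h\bar r(Y,\hat\mu^h)+k\sigma^2
\]
over $\lambda\in\Lambda$ and $k\le1+K(\|Y\|/\sigma)^{2q}$. For $\varepsilon_k<1$ this
is a convex quadratic program in $\lambda$, and for $\varepsilon_k\ge1$ the minimum
is attained at a vertex. So $\tilde\mu$ may be viewed as a $Q$-aggregate whose
penalty weight is chosen from the data. We have not computed $K_0$ or $C$. A fully
explicit choice is $q=1/2$, $K=1$. It satisfies \eqref{risk1}, and \eqref{risk2} with
exponent $1/2$.

\section{Proofs}

Theorem \ref{thMain} rests on two observations. The first is that the combinations
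whose mean squared distance to a given smoother is at most $m^3$ have
$\delta$-entropy at most $Cm^{3/2}/\delta$, for any ordered set (Lemma \ref{leEnt}).
As in isotonic regression \cite{Z}, the noise on such a set costs $O(m)$ once a small
quadratic term is subtracted (Lemmas \ref{leLayer} and \ref{leAll}). The second is
that the minimizer of \eqref{crit} supplies this quadratic term even though the
penalty is concave (Lemma \ref{leMin}). We use these facts once for the empirical
criterion, to compete with a fixed $\lambda$, and once for its deterministic
analogue, to compete with all $\lambda$ simultaneously.

The idea of extracting a negative quadratic term by moving a minimizer along a
segment comes from the star algorithm \cite{Au} and from $Q$-aggregation
\cite{DRZ,B}. For single ordered smoothers it was combined with chaining in
\cite{BY}. Gaussian decoupling and localization on convex sets, used in
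Lemma \ref{leLayer}, are standard devices.

By scaling we assume from now on that $\sigma=1$. Unless stated otherwise, $C$
denotes an absolute constant that may change from line to line.

\subsection{Auxiliary facts}

Put $d_i=(1+\mu_i^2)^{1/2}$, so that $\E_\mu Y_i^2=d_i^2$. For $s\in\R^n$ let
\[
V_s(\lambda)=\sum_{h\in\cH}\lambda_h\|s(h-h^\lambda)\|^2 .
\]
Then $\hat V=V_Y$ and $V=V_d$, and for every $g\in\R^n$
\begin{equation}\label{bv}
\sum_{h\in\cH}\lambda_h\|s(h-g)\|^2=V_s(\lambda)+\|s(h^\lambda-g)\|^2 .
\end{equation}

\begin{lemma}\label{leMin}
Let $s\in\R^n$, $A>0$ and $q\in[1/3,1/2]$. Let $F:\R^n\to\R$ be such that
$F(g)-\|sg\|^2$ is affine in $g$. Suppose that $\lambda^*$ minimizes
$F(h^\lambda)+AV_s(\lambda)^q$ over $\Lambda$ up to an additive error $1$. Then for
all $\lambda\in\Lambda$, with $x=h^\lambda-h^{\lambda^*}$,
\[
F(h^\lambda)-F(h^{\lambda^*})\ge\frac{15}{16}\|sx\|^2+\frac A3V_s(\lambda^*)^q
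-16AV_s(\lambda)^q-C(A),
\]
where $C(A)$ depends only on $A$.
\end{lemma}

\begin{proof}
Let $t=1/64$ and $\lambda'=(1-t)\lambda^*+t\lambda$. By the assumption on $F$ and by
\eqref{bv},
\begin{align*}
F(h^{\lambda'})&=(1-t)F(h^{\lambda^*})+tF(h^\lambda)-t(1-t)\|sx\|^2,\\
V_s(\lambda')&=(1-t)V_s(\lambda^*)+tV_s(\lambda)+t(1-t)\|sx\|^2 .
\end{align*}
The function $v^q$ is subadditive, $(1-t)^q\le1-t/3$, and $t^q\le t^{1/3}=16t$. Hence
\[
V_s(\lambda')^q\le(1-t/3)V_s(\lambda^*)^q+16t\bigl[V_s(\lambda)^q+\|sx\|^{2q}\bigr].
\]
The criterion at $\lambda'$ is at least its value at $\lambda^*$ minus $1$. Dividing
this inequality by $t$ gives
\[
F(h^\lambda)-F(h^{\lambda^*})\ge\frac{63}{64}\|sx\|^2+\frac A3V_s(\lambda^*)^q
-16A\bigl[V_s(\lambda)^q+\|sx\|^{2q}\bigr]-64 .
\]
Finally, $16A\|sx\|^{2q}\le16A(1+\|sx\|)\le\frac3{64}\|sx\|^2+C(A)$.
\end{proof}

A bracket is a set $[l,u]=\{x:l\le x\le u\}$. We use the following result
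\cite[Theorem 2.7.5]{VW}: for any probability measure $\nu$ on $\R$ and any
$\varepsilon>0$, the monotone functions $\R\to[0,1]$ can be covered by at most
$\exp(C/\varepsilon)$ brackets with $\|u-l\|_{L_2(\nu)}\le\varepsilon$.

For $g\in\cH$ and $m\ge1$ let
\[
\Lambda_m(g)=\Bigl\{\lambda\in\Lambda:\ \sum_{h\in\cH}\lambda_h\|d(h-g)\|^2\le m^3\Bigr\}.
\]
The next lemma is the only step in the proof of Theorem \ref{thMain} that uses the
ordering.

\begin{lemma}\label{leEnt}
For any $g\in\cH$ and $m\ge1$ there is $D\in[0,1]^n$ with $\|dD\|^2\le10m^3$ and with
the following property. For all $s\in\R^n$ and $\delta>0$, the set
$\{h^\lambda:\lambda\in\Lambda_m(g)\}$ can be covered by at most
$\exp(C\|sD\|/\delta)$ brackets $[l,u]$ with $\|s(u-l)\|\le\delta$.
\end{lemma}

\begin{proof}
Let $g=h^0\le h^1\le\dots\le h^J$ be the elements of $\cH$ that are $\ge g$, and write
$\lambda_k$ for the weight of $h^k$. Put $t_j=\|d(h^j-g)\|$, and for $1\le j\le J$ put
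\[
c_j=\frac1{1+t_j^2/m^3},\qquad \Delta^j=c_j(h^j-h^{j-1})\ge0,\qquad
D^+=\sum_{j=1}^J\Delta^j .
\]
The sequence $t_j$ is nondecreasing, $c_j$ is nonincreasing, and $0\le D^+\le h^J-g$.
With $c_{J+1}=0$, summation by parts gives $D^+=\sum_j(c_j-c_{j+1})(h^j-g)$. Therefore
\begin{equation}\label{env}
\|dD^+\|\le\sum_{j=1}^J(c_j-c_{j+1})t_j=\sum_{j=1}^Jc_j(t_j-t_{j-1})
\le\int_0^\infty\frac{\mathrm dt}{1+t^2/m^3}=\frac\pi2m^{3/2}.
\end{equation}

For $a\in\R^J$ let $Ta=\sum_ja_j\Delta^j$. Given $\lambda\in\Lambda_m(g)$, define
\[
a_j=\sum_{k=1}^J\frac{\lambda_k}{c_{\min(j,k)}},\qquad
b_j=\sum_{k=1}^{j-1}\frac{\lambda_k}{c_k}.
\]
Both sequences are nondecreasing. They take values in $[0,2]$, because
$\sum_k\lambda_k/c_k=\sum_k\lambda_k(1+t_k^2/m^3)\le2$. Since
$c_j(a_j-b_j)=\sum_{k\ge j}\lambda_k$, we have
\begin{equation}\label{repr}
\sum_{k=1}^J\lambda_k(h^k-g)=Ta-Tb .
\end{equation}
The map $T$ preserves the coordinatewise order, so it sends $[l,u]$ into $[Tl,Tu]$.
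By the Cauchy--Schwarz inequality, $(Ty)_i^2\le D_i^+\sum_jy_j^2\Delta_i^j$ for any
$y\in\R^J$. Thus
\[
\|s\,Ty\|^2\le\sum_{j=1}^J\nu_jy_j^2,\quad\text{where}\quad
\nu_j=\sum_{i=1}^ns_i^2D_i^+\Delta_i^j,\quad \sum_{j=1}^J\nu_j=\|sD^+\|^2 .
\]
Apply the bracketing bound for monotone functions to the probability measure on
$\{1,\ldots,J\}$ proportional to $(\nu_j)$. It shows that the image under $T$ of the
nondecreasing sequences in $[0,2]^J$ is covered by at most $\exp(C\|sD^+\|/\delta)$
brackets with $\|s(u-l)\|\le\delta/4$. If $\|sD^+\|=0$, the single bracket $[0,2D^+]$
suffices.

The same construction for the elements $h\le g$, with $g-h$ in place of $h-g$, gives
a vector $D^-$. Set $D=D^++D^-$. Then $0\le D\le\max\cH-\min\cH\le1$, and
$\|dD\|^2\le\pi^2m^3\le10m^3$ by \eqref{env}. By \eqref{repr} and its counterpart for
$h\le g$, the vector $h^\lambda-g$ is a signed sum of four vectors from the sets just
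covered. The corresponding signed sums of brackets are brackets with
$\|s(u-l)\|\le\delta$. Since $\|sD^\pm\|\le\|sD\|$, the lemma follows.
\end{proof}

\begin{lemma}\label{leQuad}
For fixed $v\in[0,1]^n$ and $z\ge0$, each of the inequalities
\begin{align}
\|dv\|^2&\le2\|Yv\|^2+4z,\label{q1}\\
\|\mu v\|^2+\|\xi v\|^2&\le2\|dv\|^2+4z\label{q2}
\end{align}
holds with probability at least $1-e^{-z}$.
\end{lemma}

\begin{proof}
Since $v_i^2\le1$,
\begin{align*}
\E e^{-v_i^2Y_i^2/2}&=(1+v_i^2)^{-1/2}\exp\biggl[-\frac{v_i^2\mu_i^2}{2(1+v_i^2)}\biggr]
\le e^{-v_i^2d_i^2/4},\\
\E e^{v_i^2\xi_i^2/4}&=(1-v_i^2/2)^{-1/2}\le e^{v_i^2/2}.
\end{align*}
Multiply over $i$ and apply Markov's inequality.
\end{proof}

In the next two lemmas we fix a nonrandom $\lambda^\circ\in\Lambda$ and write
$h^\circ=h^{\lambda^\circ}$, $V^\circ=V(\lambda^\circ)$. By the definition of $V^\circ$
there is $g^\circ\in\cH$ with $\|d(g^\circ-h^\circ)\|^2\le V^\circ$. Then \eqref{bv} gives
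$\sum_h\lambda^\circ_h\|d(h-g^\circ)\|^2\le2V^\circ$ and, for all $\lambda\in\Lambda$,
\begin{equation}\label{loc}
\sum_{h\in\cH}\lambda_h\|d(h-g^\circ)\|^2\le
V(\lambda)+2\|d(h^\lambda-h^\circ)\|^2+2V^\circ .
\end{equation}
We also fix nonrandom $a,b\in[-1,1]^n$ and put
\begin{equation}\label{eta}
\eta_i=a_i\mu_i\xi_i+b_i(\xi_i^2-1).
\end{equation}
The constants below do not depend on $\lambda^\circ$, $a$ or $b$.

\begin{lemma}\label{leLayer}
Let $m\ge1$, $m^3\ge2V^\circ$ and
$X=\{h^\lambda-h^\circ:\lambda\in\Lambda_m(g^\circ)\}$. For any $z\ge0$, each of the
inequalities
\begin{align}
\max_{x\in X}\bigl\{\|dx\|^2-4\|Yx\|^2\bigr\}&\le C(m+z),\label{l1}\\
\max_{x\in X}\bigl\{\langle x,\eta\rangle-\tfrac1{64}\|dx\|^2\bigr\}&\le C(m+z)\label{l2}
\end{align}
holds with probability at least $1-e^{-z}$.
\end{lemma}

\begin{proof}
The set $X\subset[-1,1]^n$ is compact and convex, and it contains $0$. Let $D$ be the
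vector from Lemma \ref{leEnt} for $g=g^\circ$. Taking $s=d$ and $\delta=\sqrt m$ in
that lemma, we cover $X$ by $N\le e^{Cm}$ nonempty brackets $[l,u]\subset[-1,1]^n$
with $\|d(u-l)\|^2\le m$. For each bracket let $\underline v_i$ and $\overline v_i$ be
the minimum and the maximum of $|y|$ over $y\in[l_i,u_i]$. For $x\in[l,u]$ we have
$\underline v\le|x|\le\overline v$ and $\overline v-\underline v\le u-l$, whence
\begin{equation}\label{br}
\|dx\|^2\le2\|d\underline v\|^2+2m,\qquad \|d\overline v\|^2\le2\|dx\|^2+2m .
\end{equation}
Apply \eqref{q1} to the $N$ vectors $\underline v$, with $z+\log N$ in place of $z$.
With probability at least $1-e^{-z}$, all $x\in X$ satisfy
$\|dx\|^2\le4\|Yx\|^2+8(z+\log N)+2m$. This is \eqref{l1}.

To prove \eqref{l2}, let $\xi'$ be an independent copy of $\xi$ and put
\[
\gamma=\frac{\xi-\xi'}{\sqrt2},\qquad \gamma'=\frac{\xi+\xi'}{\sqrt2},\qquad
W=\sqrt2\,a\mu+2b\gamma' .
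\]
The vectors $\gamma$ and $\gamma'$ are independent and standard Gaussian. Since
$\gamma W=(\xi-\xi')[a\mu+b(\xi+\xi')]$, we have
\begin{equation}\label{dec}
\eta=\E[\gamma W\mid\xi].
\end{equation}
Let $\Phi(y)=\max_{x\in X}\{\langle x,y\rangle-\|dx\|^2/64\}$. We first bound
$\Phi(\gamma W)$.

We have $W_i^2\le6(\mu_i^2+\gamma_i'^2)$. Apply \eqref{q2}, with $\gamma'$ in place of
$\xi$, to $D$ at level $z$ and to the $N$ vectors $\overline v$ at level $z+\log N$.
In view of \eqref{br}, with probability at least $1-2e^{-z}$,
\begin{equation}\label{W}
\|WD\|^2\le120m^3+24z,\qquad
\|Wx\|^2\le24\|dx\|^2+C(m+z)\ \text{ for all }x\in X .
\end{equation}

Now condition on $\gamma'$. Then $G(x)=\langle x,\gamma W\rangle$ is a centered Gaussian
process with canonical distance $\|W(x-x')\|$. For $\rho>0$ let
$X_\rho=\{x\in X:\|Wx\|\le\rho\}$, and let $N(\delta)$ be the $\delta$-covering number
of $X_\rho$ in this distance. Dudley's entropy bound and the Gaussian concentration
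inequality \cite[Corollary 13.2 and Theorem 5.8]{BLM} state that, with conditional
probability at least $1-e^{-z}$,
\[
\max_{X_\rho}G\le C\int_0^\rho\sqrt{\log N(\delta)}\,\mathrm d\delta+\rho\sqrt{2z}.
\]
Lemma \ref{leEnt} with $s=W$ gives $\log N(\delta)\le C\|WD\|/\delta$, so the right-hand
side is at most $C\sqrt{\rho\|WD\|}+\rho\sqrt{2z}$. Let $\alpha=1/(24\cdot64)$ and
\[
\rho^2=C'\bigl(1+\|WD\|^{2/3}+z\bigr),
\]
where the absolute constant $C'$ is so large that the last bound is at most
$\alpha\rho^2$. Suppose that $\max_{X_\rho}G\le\alpha\rho^2$. If $x\in X\setminus X_\rho$,
then $\rho x/\|Wx\|\in X_\rho$, and so $G(x)\le\alpha\rho\|Wx\|\le\alpha\|Wx\|^2$. Hence
\[
G(x)\le\alpha\|Wx\|^2+\alpha\rho^2\quad\text{for all }x\in X .
\]
On the event \eqref{W} we have $\rho^2\le C(m+z)$. Combining these bounds, we find an
absolute constant $C_1$ such that
\[
\mathbf P\{\Phi(\gamma W)>C_1(m+z)\}\le3e^{-z}\quad\text{for all }z\ge0 .
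\]
The function $\Phi$ is convex. By \eqref{dec} and Jensen's inequality,
\[
\E\exp\frac{\Phi(\eta)-C_1m}{2C_1}\le\E\exp\frac{\Phi(\gamma W)-C_1m}{2C_1}
\le1+\frac32\int_0^\infty e^{-z/2}\,\mathrm dz=4 .
\]
Markov's inequality now yields \eqref{l2}.
\end{proof}

\begin{lemma}\label{leAll}
Let $z\ge1$ and $\tau=(V^\circ)^{1/3}+z$. With probability at least $1-2e^{-z}$, for all
$\lambda\in\Lambda$ and $x=h^\lambda-h^\circ$,
\begin{align}
2\langle x,\eta\rangle&\le\tfrac1{16}\|dx\|^2+C\bigl[V(\lambda)^{1/3}+\tau\bigr],\label{a1}\\
\|dx\|^2&\le8\|Yx\|^2+C\bigl[V(\lambda)^{1/3}+\tau\bigr],\label{a2}\\
V(\lambda)&\le8\hat V(\lambda)+8\|Yx\|^2+C\tau .\label{a3}
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma \ref{leLayer} to every integer $m\ge1$ with $m^3\ge2V^\circ$, using $z+m$ in
place of $z$. All the resulting inequalities hold outside an event of probability
at most $2\sum_{m\ge1}e^{-z-m}\le2e^{-z}$.

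Given $\lambda$, let $m$ be the smallest positive integer whose cube is at least the
right-hand side of \eqref{loc}. Then $m^3\ge2V^\circ$, $\lambda\in\Lambda_m(g^\circ)$, and
\[
m\le1+V(\lambda)^{1/3}+2(V^\circ)^{1/3}+2\|dx\|^{2/3}.
\]
Insert this in \eqref{l2} and \eqref{l1}. The term $C\|dx\|^{2/3}$ that appears is at
most $\|dx\|^2/64$ plus an absolute constant, which gives \eqref{a1} and \eqref{a2}.

Since $V$ vanishes at the vertices of $\Lambda$, \eqref{a2} implies
\[
\|d(h-h^\circ)\|^2\le8\|Y(h-h^\circ)\|^2+C\tau\quad\text{for all }h\in\cH .
\]
Averaging with weights $\lambda_h$ and using \eqref{bv} on both sides, we obtain
\eqref{a3}.
\end{proof}

The last lemma shows that the dispersion of the best combination never exceeds
its risk.

\begin{lemma}\label{leV}
If $\lambda^*$ minimizes $R(\hat\mu^\lambda,\mu)$ over $\Lambda$, then
$V(\lambda^*)\le\rC(\mu)$. Consequently, $\rH(\mu)\le2\rC(\mu)$.
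\end{lemma}

\begin{proof}
Let $f=h^{\lambda^*}$, and let $l$ and $u$ be the smallest and the largest elements of
the support of $\lambda^*$. For $h$ in this support, $f+t(h-f)$ belongs to the convex
hull of $\cH$ for all small $t$ of either sign. The derivative of the risk at $t=0$
therefore vanishes:
\begin{equation}\label{kkt}
\sum_{i=1}^n(h_i-f_i)f_i=\sum_{i=1}^n(h_i-f_i)(1-f_i)\mu_i^2 .
\end{equation}
Let $v_i=\sum_h\lambda_h^*(h_i-f_i)^2$. On the support, $h_i^2\le u_ih_i$ and
$(1-h_i)^2\le(1-l_i)(1-h_i)$. Averaging gives
\[
v_i\le f_i(u_i-f_i),\qquad v_i\le(1-f_i)(f_i-l_i).
\]
Using \eqref{kkt} with $h=u$ and then with $h=l$, we get
\begin{align*}
\sum_{i=1}^nv_i&\le\sum_{i=1}^n(u_i-f_i)(1-f_i)\mu_i^2\le\|(1-f)\mu\|^2,\\
\sum_{i=1}^n\mu_i^2v_i&\le\sum_{i=1}^n(f_i-l_i)f_i\le\|f\|^2 .
\end{align*}
The sum of these inequalities is $V(\lambda^*)\le\rC(\mu)$. The second claim follows
from $\rH(\mu)\le\sum_h\lambda_h^*R(\hat\mu^h,\mu)=\rC(\mu)+V(\lambda^*)$.
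\end{proof}

\subsection{Proof of Theorem \ref{thMain}}

For $g\in[0,1]^n$ write $L(g)=\|gY-\mu\|^2$, $R(g)=\|(1-g)\mu\|^2+\|g\|^2$ and
$\bar r(g)=\|(1-g)Y\|^2+2\sum_ig_i-n$. Let $\lambda^\circ\in\Lambda$ be nonrandom; it
will be chosen in Step 2. Expanding the squares shows that, for $x=g-h^\circ$,
\begin{align}
L(g)-L(h^\circ)&=\bar r(g)-\bar r(h^\circ)+2\langle x,\eta'\rangle,\label{id1}\\
L(g)-L(h^\circ)&=R(g)-R(h^\circ)+\|Yx\|^2-\|dx\|^2-2\langle x,\eta''\rangle,\label{id2}
\end{align}
where
\[
\eta_i'=\mu_i\xi_i+\xi_i^2-1,\qquad
\eta_i''=(1-2h_i^\circ)\mu_i\xi_i-h_i^\circ(\xi_i^2-1).
\]
Both vectors have the form \eqref{eta}.

Fix $z\ge1$. If $v_i=[\sum_h\lambda^\circ_h(h_i-h^\circ_i)^2]^{1/2}\in[0,1]$, then
$\hat V(\lambda^\circ)=\|Yv\|^2$ and $V^\circ=\|dv\|^2$. So by \eqref{q2}, with
probability at least $1-e^{-z}$,
\begin{equation}\label{Vhat}
\hat V(\lambda^\circ)\le4V^\circ+8z .
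\end{equation}
We work on the event where \eqref{Vhat} holds and the conclusions of
Lemma \ref{leAll} hold for both $\eta'$ and $\eta''$. Its probability is at least
$1-5e^{-z}$. We shall repeatedly use that $v^{1/3}\le1+v^q$ for $v\ge0$, and that
$v^{1/3}\le v^q\le v$ for $v\ge1$.

\medskip\noindent
\textit{Step 1: comparison of $\hat\lambda$ with $\lambda^\circ$.}
Let $x=h^{\hat\lambda}-h^\circ$. By \eqref{a1} and \eqref{a2},
\[
2\langle x,\eta'\rangle\le\tfrac12\|Yx\|^2+C\bigl[V(\hat\lambda)^{1/3}+\tau\bigr].
\]
By \eqref{a3},
$V(\hat\lambda)^{1/3}\le2\hat V(\hat\lambda)^{1/3}+2\|Yx\|^{2/3}+C\tau$. Hence there is
an absolute constant $C_2$ such that
\[
2\langle x,\eta'\rangle\le\tfrac34\|Yx\|^2+C_2\bigl[\hat V(\hat\lambda)^{1/3}+\tau\bigr].
\]
Lemma \ref{leMin} with $F=\bar r$, $s=Y$, $A=K$, $\lambda^*=\hat\lambda$ and
$\lambda=\lambda^\circ$ gives
\[
\bar r(h^{\hat\lambda})-\bar r(h^\circ)\le-\frac{15}{16}\|Yx\|^2
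-\frac K3\hat V(\hat\lambda)^q+16K\hat V(\lambda^\circ)^q+C(K).
\]
Set $K_0=3C_2$. Under either assumption of the theorem, $C_2v^{1/3}-Kv^q/3$ is bounded
above on $v\ge0$. Adding the last two displays and using \eqref{id1} and
\eqref{Vhat}, we obtain
\begin{equation}\label{step1}
L(h^{\hat\lambda})\le L(h^\circ)+C_3\bigl[(V^\circ)^q+z\bigr],
\end{equation}
where $C_3$ depends only on $K$ and $q$.

\medskip\noindent
\textit{Step 2: comparison of $\lambda^\circ$ with all $\lambda$.}
Let $\lambda\in\Lambda$ and $x=h^\lambda-h^\circ$. By \eqref{id2}, \eqref{a1} and
\eqref{a2}, since $\frac18-1-\frac1{16}=-\frac{15}{16}$,
\begin{equation}\label{step2}
L(h^\lambda)-L(h^\circ)\ge R(h^\lambda)-R(h^\circ)-\frac{15}{16}\|dx\|^2
-C_4\bigl[V(\lambda)^q+(V^\circ)^q+z\bigr],
\end{equation}
with an absolute constant $C_4$. Neither $C_3$ nor $C_4$ depends on $\lambda^\circ$.
We may therefore put $A=3(C_3+C_4)$ and take for $\lambda^\circ$ a minimizer of the
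nonrandom function $R(h^\lambda)+AV(\lambda)^q$. Lemma \ref{leMin} with $F=R$, $s=d$ and
$\lambda^*=\lambda^\circ$ then turns \eqref{step2} into
\[
L(h^\circ)+C_3(V^\circ)^q\le L(h^\lambda)+(16A+C_4)V(\lambda)^q+C_4z+C(A).
\]
Together with \eqref{step1}, this gives, for all $\lambda\in\Lambda$,
\[
L(h^{\hat\lambda})\le L(h^\lambda)+(16A+C_4)V(\lambda)^q+(C_3+C_4)z+C(A).
\]
Replacing $z$ by $z+2$, now with any $z\ge0$, and noting that $5e^{-2}<1$, we arrive
at \eqref{main}. \qed

\subsection{Proof of Theorem \ref{thRisk}}

Integrating the tail bound of Theorem \ref{thMain} gives
\[
R(\tilde\mu,\mu)\le\E_\mu\min_{\lambda\in\Lambda}
\bigl\{\|\hat\mu^\lambda-\mu\|^2+CV(\lambda)^{q}\bigr\}+2C,
\]
with the constant $C$ of that theorem. Restricting the minimum to the vertices of
$\Lambda$ yields \eqref{risk1}. Taking $\lambda=\lambda^*$ from Lemma \ref{leV} yields
\eqref{risk2}. \qed

\subsection{Proof of Theorem \ref{thLow}}

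We apply Assouad's hypercube argument to a family of Gaussian priors. Let
$m=\lfloor n^{1/3}\rfloor$, and split $\{1,\ldots,m^3\}$ into consecutive blocks
$I_1,\ldots,I_m$ of length $m^2$. Write $\|y\|_k^2=\sum_{i\in I_k}y_i^2$. For
$\omega\in\{0,1\}^m$ put
\[
g_i^\omega=\frac{2(m-k)+\omega_k}{4m}\ \text{ for }i\in I_k,\qquad
g_i^\omega=0\ \text{ for }i>m^3 .
\]
This sequence is nonincreasing with values in $[0,1/2]$, so it lies in the convex
hull of $\cP_n$.

Let the $\mu_i$ be independent $\mathcal N(0,g_i^\omega/(1-g_i^\omega))$, and let
$\E_\omega$ denote expectation over $(\mu,Y)$. Then the $Y_i$ are independent
$\mathcal N(0,1/(1-g_i^\omega))$; call their joint density $p_\omega$. The posterior
mean of $\mu$ is $g^\omega Y$, so
\begin{align*}
\E_\omega\|\mu'-\mu\|^2&=\E_\omega\|g^\omega Y-\mu\|^2+\E_\omega\|\mu'-g^\omega Y\|^2\\
&\ge\E_\omega\rC(\mu)+\E_\omega\|\mu'-g^\omega Y\|^2 .
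\end{align*}
The supremum in the theorem is therefore at least
\begin{equation}\label{ass}
\sum_{k=1}^m2^{-m}\sum_\omega\E_\omega\|\mu'-g^\omega Y\|_k^2 .
\end{equation}
Suppose that $\omega$ and $\omega'$ differ only in the $k$-th coordinate, with
$\omega_k=1$. Then
\begin{equation}\label{pair}
\E_\omega\|\mu'-g^\omega Y\|_k^2+\E_{\omega'}\|\mu'-g^{\omega'}Y\|_k^2
\ge\frac1{32m^2}\int\|y\|_k^2\min(p_\omega,p_{\omega'})\,\mathrm dy .
\end{equation}
On $I_k$ the ratio of the two variances is $1+u$ with $0<u\le1/(2m)$. The
Kullback--Leibler divergence of $p_\omega$ from $p_{\omega'}$ is thus
$m^2[u-\log(1+u)]/2\le1/16$. By Pinsker's inequality, the total variation distance is
less than $1/4$. Under $p_\omega$, the variable $\|Y\|_k^2$ is stochastically at least
$\chi^2_{m^2}$, and Chernoff's bound gives
$\mathbf P\{\chi^2_{m^2}\le m^2/16\}\le(e/16)^{m^2/2}<1/2$. Hence the integral in
\eqref{pair} is at least $(m^2/16)(1/2-1/4)$, and the right-hand side of \eqref{pair}
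is at least $2^{-11}$. For each $k$ there are $2^{m-1}$ such pairs, so \eqref{ass} is
at least $2^{-12}m$. \qed

\subsection{Proof of Theorem \ref{thEW}}

We construct $N$ smoothers that are too close to one another for averaging to help,
but any one of which can be made clearly the best. For large $N$ let
\[
p=\lceil N\log^6N\rceil,\qquad n=Np,\qquad \delta=p^{-1}\log^2N ,
\]
so that $\delta\le1/4$ and $n\delta^2\le\log^{-2}N$. Let $\cH_N=\{h^1,\ldots,h^N\}$, where
\[
h_i^k=\tfrac12+\delta\,\mathbf 1\{i\le kp\}.
\]
All coordinates lie in $[1/2,1]$, so \eqref{cond} holds with $K_\circ=1$ and
$K^\circ=4$. Denote by $R_k$, $L_k$, $\bar r_k$, $\pi_k$ and $w_k$ the risk, the loss,
the unbiased risk estimate, the prior weight and the exponential weight of $h^k$.

Choose $j$ with the smallest $\pi_j$, and put $\Gamma=2\beta\log(N/\log N)$. If
$\mu_i^2=u_k$ on the block $(k-1)p<i\le kp$, then for $k\ge2$
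\[
R_k-R_{k-1}=[1+\delta-(1-\delta)u_k]\log^2N .
\]
As $u_k$ runs over $[0,3]$, this difference takes every value in
$[-\log^2N,\log^2N]$. For large $N$ we have $0<\Gamma\le\log^2N$, so we can choose
$u_1,\ldots,u_N\in[0,3]$ such that
\[
R_k=R_j+\Gamma\quad\text{for all }k\ne j .
\]
For this $\mu$ we have $r^{\cH_N}(\mu)=R_j\in[n/4,2n]$. In particular,
$r^{\cH_N}(\mu)\ge N$ and
\begin{equation}\label{Gam}
\Gamma=[\beta+o(1)]\log r^{\cH_N}(\mu).
\end{equation}

The $k$-th increments of the sequences $\bar r_k-R_k$ and $L_k-R_k$ are the sums, over
the $k$-th block, of
\[
(\delta^2-\delta)(Y_i^2-d_i^2)\quad\text{and}\quad
2\delta^2\mu_i\xi_i+(\delta+\delta^2)(\xi_i^2-1),
\]
respectively. In each sequence the increments are independent and centered, with
variances at most $Cp\delta^2$. By Doob's inequality, the variable
\[
U=\max_{k\ne j}\bigl\{|\bar r_k-\bar r_j-\Gamma|+|L_k-L_j-\Gamma|\bigr\}
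\]
satisfies $\E_\mu U^2\le Cn\delta^2\to0$. On the event $U\le1$,
\[
w_j\le\frac{\pi_j}{\sum_{k\ne j}\pi_k}\exp\frac{\Gamma+1}{2\beta}
\le\frac{Ne^{1/(2\beta)}}{(N-1)\log N}.
\]
Thus $\E_\mu w_j\to0$, uniformly in the prior weights. Finally,
\[
\|\bar\mu-\mu\|^2=\sum_{k=1}^Nw_kL_k-\hat V(w)\ge L_j+\Gamma(1-w_j)-U-\delta^2\|Y\|^2 ,
\]
and $\delta^2\E_\mu\|Y\|^2\le4n\delta^2\to0$. Taking expectations gives
$R(\bar\mu,\mu)\ge R_j+[1-o(1)]\Gamma$, and \eqref{Gam} completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Au} Audibert, J.-Y. (2007). Progressive mixture rules are deviation
suboptimal. \textit{Advances in Neural Information Processing Systems} \textbf{20}.

\bibitem{B} Bellec, P. C. (2018). Optimal bounds for aggregation of affine
estimators. \textit{Ann. Statist.} \textbf{46}, 30--59.

\bibitem{BY} Bellec, P. C. and Yang, D. (2020). The cost-free nature of optimally
tuning Tikhonov regularizers and other ordered smoothers. \textit{Proc. 37th ICML},
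PMLR \textbf{119}, 746--755. arXiv:1905.12517.

\bibitem{BD} Beran, R. and D\"umbgen, L. (1998). Modulation of estimators and
confidence sets. \textit{Ann. Statist.} \textbf{26}, 1826--1856.

\bibitem{BLM} Boucheron, S., Lugosi, G. and Massart, P. (2013).
\textit{Concentration Inequalities}. Oxford University Press.

\bibitem{CGK} Chernousova, E., Golubev, Yu. and Krymova, E. (2012). Ordered smoothers
with exponential weighting. arXiv:1211.4207. Journal version:
\textit{Electron. J. Stat.} \textbf{7} (2013).

\bibitem{CY} Cui, B. and Yang, Y. (2026). Non-nested least-squares model averaging:
oracle improvement and adaptive candidate model construction. arXiv:2611.40981.

\bibitem{DRZ} Dai, D., Rigollet, P. and Zhang, T. (2012). Deviation optimal learning
using greedy $Q$-aggregation. \textit{Ann. Statist.} \textbf{40}, 1878--1905.

\bibitem{DS} Dalalyan, A. S. and Salmon, J. (2012). Sharp oracle inequalities for
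aggregation of affine estimators. \textit{Ann. Statist.} \textbf{40}, 2327--2355.

\bibitem{K} Kneip, A. (1994). Ordered linear smoothers. \textit{Ann. Statist.}
\textbf{22}, 835--866.

\bibitem{LB} Leung, G. and Barron, A. R. (2006). Information theory and mixing
least-squares regressions. \textit{IEEE Trans. Inform. Theory} \textbf{52},
3396--3410.

\bibitem{P} Peng, J. (2026). Optimal rates for aggregation of affine estimators.
arXiv:2609.07166.

\bibitem{PLY} Peng, J., Li, Y. and Yang, Y. (2023). On optimality of Mallows model
averaging. arXiv:2309.13239.

\bibitem{Ri} Rigollet, P. (2012). Kullback--Leibler aggregation and misspecified
generalized linear models. \textit{Ann. Statist.} \textbf{40}, 639--665.

\bibitem{VW} van der Vaart, A. W. and Wellner, J. A. (1996). \textit{Weak Convergence
and Empirical Processes}. Springer, New York.

\bibitem{Z} Zhang, C.-H. (2002). Risk bounds in isotonic regression.
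\textit{Ann. Statist.} \textbf{30}, 528--555.

\end{thebibliography}

\end{document}
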